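\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{A -}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}

\title[$L^p$-estimates for SPDEs with monotone semilinearity]
{A short proof of the $L^p$-estimates for SPDEs with monotone semilinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neelima and \v{S}i\v{s}ka proved existence, uniqueness and $L^p$-estimates
for stochastic partial differential equations with measurable coefficients,
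gradient noise and a monotone semilinear term of any polynomial growth, in
any dimension. A short proof of their theorem is given, under the same
assumptions. The error made by truncating the semilinear term is regarded as
a small change of the forcing term. A single a priori estimate then shows
that the approximations converge strongly, so neither weak compactness nor
Minty's argument is needed. The proof also shows that the solution is
continuous in time with values in $L^p$ and Lipschitz continuous in the data.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a short proof of solvability and $L^p$-estimates for the
stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:spde}
\begin{split}
du_t&=\big(L_tu_t+f_t(u_t,\nabla u_t)+f^0_t\big)\,dt
+\sum_{k\in\mathbb N}(M^k_tu_t+g^k_t)\,dW^k_t
\quad\text{on } [0,T]\times\D,\\
u_t&=0\ \text{ on }\partial\D,\qquad u_0=\phi\ \text{ on }\D,
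\end{split}
\end{equation}
on a bounded domain $\D\subset\R^d$, where, summing over $i,j=1,\dots,d$,
\[
L_tu:=\partial_j(a^{ij}_t\partial_iu)+b^i_t\partial_iu+c_tu,
\qquad
M^k_tu:=\sigma^{ik}_t\partial_iu+\mu^k_tu .
\]
The coefficients are random, bounded and merely measurable, and the equation
is stochastically parabolic. The function $f=f_t(\omega,x,r,z)$ is
continuous and one-sided Lipschitz in $r$, Lipschitz in $z$, and grows at
most like $|r|^{\alpha-1}$ for some $\alpha\geq2$. The Allen--Cahn term
$f(r)=r-r^3$ is an example with $\alpha=4$.

Neelima and \v{S}i\v{s}ka~\cite[Theorem 1]{NS} showed that if the data
$(\phi,f^0,g)$ lie in $L^p$ with $p\geq\alpha$, then \eqref{eq:spde} has a
unique solution and this solution satisfies an $L^p$-estimate, with no
relation imposed between $d$ and $\alpha$. This is Theorem~\ref{thm:main}
below. The regularity results of \cite{NS} are obtained by combining it with
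linear theory. The proof in \cite{NS} truncates $f$, derives an
$L^p$-estimate which depends on the truncation level, and uses it to derive a
second one which does not. Weak limits are then extracted, a continuous
version of the limit is constructed, and the semilinear term is identified by
Minty's monotonicity argument. We know of no other proof in this generality.

The simplification comes from changing the data. A solution of the truncated
equation solves the \emph{original} equation exactly, with the truncation
error added to $f^0$. When the data are bounded, all moments are available
and this error is small in $L^p$. So \eqref{eq:spde} is solvable for a dense
set of data. The estimate which bounded the moments also bounds the
difference of two such solutions by the difference of their data, and hence
the solutions converge strongly as the data converge. Continuity of $f$
identifies the limit, and Fatou's lemma gives the $L^p$-estimate. The
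endpoint $p=\alpha$ needs no separate treatment.

The ingredients have a history. The a priori estimate, Lemma~\ref{lem:est},
is a variant of the linear estimate of Dareiotis and
Gerencs\'er~\cite[Section 3]{DG}, which follows Denis, Matoussi and
Stoica~\cite{DMS}. We use the test functions of \cite{DG}, as does \cite{NS},
and give the full proof, arranged as an $L^2$ computation with a weight.
Semilinear equations are also solved in \cite{DG}, by a comparison principle,
for bounded $\phi$ and $g$ and for $f$ independent of the gradient. Solving
for good data and extending by density is a classical device for monotone
evolution equations, see Brezis~\cite{Brezis}. For SPDEs with polynomial
drift it is used by Marinelli and R\"ockner~\cite{MR} and by
Marinelli~\cite{Mar}, who work with Yosida approximations and mild solutions,
and these are the closest arguments to ours. There the linear part is a fixed
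$m$-accretive operator and neither $f$ nor the noise involves the gradient.
Density yields generalised solutions in those papers, and \cite{Mar} obtains
mild solutions under weak integrability by convexity and weak compactness in
$L^1$. Here the limit is directly a solution.

Section~\ref{sec:Lp} contains the assumptions, the theorem and its proof.
Section~\ref{sec:cont} records two further consequences of the proof. No
result of \cite{NS} is used.

\section{The $L^p$-estimate for the semilinear equation}\label{sec:Lp}

Fix $T>0$ and a stochastic basis
$(\Omega,\mathscr F,(\mathscr F_t)_{t\in[0,T]},\mathbb P)$ satisfying the
usual conditions, with predictable $\sigma$-algebra $\mathscr P$ and
independent $(\mathscr F_t)$-Wiener processes $W^k$, $k\in\mathbb N$. The set
$\D$ is open and bounded; no regularity of its boundary is needed. We write
$|\cdot|_{L^q}$ for the norm of $L^q(\D)$, and $|\cdot|$ for the norms of
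$\R^d$ and $\ell^2$. The space of real or $\ell^2$-valued
$\mathscr P\times\mathscr B(\D)$-measurable functions whose $q$-th power is
integrable for the finite measure $\mathbb P\times dt\times dx$ is denoted by
$\LL^q$, and its norm by $\|\cdot\|_q$. Let
$\HH:=L^2(\Omega\times(0,T),\mathscr P;H^1_0(\D))$, and let $\VV$ consist of
the adapted, continuous $L^2(\D)$-valued processes which belong to $\HH$.

By \emph{data} we mean a triple $\Theta=(\phi,f^0,g)$, where $\phi$ is
$\mathscr F_0\times\mathscr B(\D)$-measurable, $f^0$ and $g$ are
$\mathscr P\times\mathscr B(\D)$-measurable, and $g$ is $\ell^2$-valued. For
$q\geq2$ and $v\in\VV$ put
\begin{align*}
\|\Theta\|_q&:=\big(\E|\phi|_{L^q}^q+\|f^0\|_q^q+\|g\|_q^q\big)^{1/q},\\
\mathcal E_q(v)&:=\E\sup_{t\leq T}|v_t|_{L^q}^q
+\E\int_0^T\!\!\int_\D|\nabla v_t|^2|v_t|^{q-2}\,dx\,dt .
\end{align*}
Constants $K,\kappa>0$ and $p\geq\alpha\geq2$ are fixed, and
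$\alpha':=\alpha/(\alpha-1)$. The assumptions are those of \cite{NS}. Each
inequality in them is to hold almost surely for all values of the remaining
variables.

\begin{assumption}\label{A1}
The real coefficients $a^{ij},b^i,c$ and the $\ell^2$-valued coefficients
$\sigma^i,\mu$ are $\mathscr P\times\mathscr B(\D)$-measurable, with
$|a^{ij}|,|b^i|,|c|\leq K$ and $\sum_i|\sigma^i|^2+|\mu|^2\leq K$.
\end{assumption}

\begin{assumption}\label{A2}
For $\xi\in\R^d$ we have
$\big(a^{ij}-\frac12\sum_k\sigma^{ik}\sigma^{jk}\big)\xi_i\xi_j
\geq\kappa|\xi|^2$.
\end{assumption}

\begin{assumption}\label{A3}
The function $f$ is
$\mathscr P\times\mathscr B(\D)\times\mathscr B(\R)\times
\mathscr B(\R^d)$-measurable and continuous in $(r,z)$. With $(\omega,t,x)$
suppressed,
\begin{gather*}
(r-r')\big(f(r,z)-f(r',z)\big)\leq K|r-r'|^2,\qquad
|f(r,z)-f(r,z')|\leq K|z-z'|,\\
|f(r,z)|\leq K(1+|r|)^{\alpha-1}.
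\end{gather*}
\end{assumption}

\begin{assumption}\label{A4}
The data $\Theta=(\phi,f^0,g)$ satisfy $\|\Theta\|_p<\infty$.
\end{assumption}

\begin{remark}\label{rem:norm}
As in \cite[Remark 1]{NS}, we normalise $f$ so that $f(0,0)=0$, by moving the
bounded function $f(0,0)$ into $f^0$. This leaves the equation unchanged and
at most doubles $K$. Thus, for general $f$, the term $f^0$ in
\eqref{eq:main} below stands for $f^0+f(0,0)$. A non-zero constant $f$ with
zero data shows that this convention is necessary.
\end{remark}

\begin{definition}[$L^2$-solution]\label{def:sol}
A solution of \eqref{eq:spde} with data $\Theta$ is a process
$u\in\VV\cap\LL^\alpha$ such that almost surely, for all $t\in[0,T]$ and
$\xi\in C_0^\infty(\D)$,
\begin{equation}\label{eq:weak}
(u_t,\xi)=(\phi,\xi)
+\int_0^t\langle L_su_s+f_s(u_s,\nabla u_s)+f^0_s,\xi\rangle\,ds
+\sum_k\int_0^t(M^k_su_s+g^k_s,\xi)\,dW^k_s .
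\end{equation}
\end{definition}

All other equations below are understood in the same weak sense.

\begin{theorem}\label{thm:main}
Under Assumptions A-\ref{A1} to A-\ref{A4}, equation \eqref{eq:spde} has a
solution $u$, unique up to indistinguishability, and
\begin{equation}\label{eq:main}
\E\sup_{t\leq T}|u_t|_{L^p}^p
+\E\int_0^T\!\!\int_\D|\nabla u_t|^2|u_t|^{p-2}\,dx\,dt
\leq C\big(\E|\phi|_{L^p}^p+\|f^0\|_p^p+\|g\|_p^p\big)
\end{equation}
with $C=C(d,p,K,\kappa,T)$.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We prove one estimate which applies both to a solution and to the
difference of two solutions (Lemma~\ref{lem:est}). Uniqueness is a special
case (Lemma~\ref{lem:unique}).
\item We solve \eqref{eq:spde} for data arbitrarily close to $\Theta$
(Lemma~\ref{lem:dense}).
\item By the first step these solutions form a Cauchy sequence, and we pass
to the limit.
\end{enumerate}

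Monotonicity enters only through the following consequence of A-\ref{A3}:
\begin{equation}\label{eq:mono}
(r-r')\big(f(r,z)-f(r',z')\big)\leq K|r-r'|\big(|r-r'|+|z-z'|\big).
\end{equation}
We quote two standard facts from the $L^2$-theory, both of which are also
used in \cite{NS}.

\begin{remark}[Bounded semilinear term]\label{rem:KR}
\emph{If A-\ref{A1} to A-\ref{A3} hold, $f$ is bounded and
$\|\Theta\|_2<\infty$, then some $u\in\VV$ satisfies \eqref{eq:weak}.}
This is the existence theorem of Krylov and Rozovskii~\cite{KR} (see also
\cite[Theorem 4.2.4]{LR}) on the triple
$H^1_0\hookrightarrow L^2\hookrightarrow H^{-1}$, for the operators
$Av:=Lv+f(v,\nabla v)+f^0$ and $Bv:=Mv+g$. Indeed, $A$ is hemicontinuous and
of linear growth because $f$ is continuous and bounded. The other two
hypotheses,
\begin{align*}
2\langle Av-A\bar v,v-\bar v\rangle+|Bv-B\bar v|_{L^2}^2
&\leq C|v-\bar v|_{L^2}^2,\\
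2\langle Av,v\rangle+|Bv|_{L^2}^2+\kappa|v|_{H^1_0}^2
&\leq C\big(|v|_{L^2}^2+|f^0|_{L^2}^2+|g|_{L^2}^2\big),
\end{align*}
follow from A-\ref{A1}, A-\ref{A2}, \eqref{eq:mono} and Young's inequality.
\end{remark}

\begin{remark}[It\^o's formula]\label{rem:ito}
\emph{Let $v\in\VV$ satisfy $dv=(Lv+H)\,dt+\sum_kG^k\,dW^k$ with
$G\in\LL^2$, and suppose that one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $H\in\LL^2$, $\Phi\in C^2(\R)$, $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ is
bounded;
\item $H\in\LL^{\alpha'}$, $v\in\LL^\alpha$ and $\Phi(r)=r^2/2$.
\end{enumerate}
Then almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:ito}
\int_\D\Phi(v_t)\,dx=\int_\D\Phi(v_0)\,dx
+\int_0^t\!\!\int_\D I_s\,dx\,ds+\mathscr M_t,
\end{equation}
where $\mathscr M_t:=\sum_k\int_0^t(\Phi'(v_s),G^k_s)\,dW^k_s$ and
\[
I:=\Phi'(v)\big(b^i\partial_iv+cv+H\big)
+\Phi''(v)\big(\tfrac12|G|^2-a^{ij}\partial_iv\,\partial_jv\big).
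\]}%
Case (a) is Krylov~\cite[Theorem 3.1]{Kry} for the functional
$v\mapsto\int_\D\Phi(v)\,dx$. Its hypotheses follow from dominated
convergence and the chain rule in $H^1_0$, as in \cite[Section 4]{Kry} and
\cite[Section 3]{DG}. Case (b) is Gy\"ongy and
\v{S}i\v{s}ka~\cite[Theorem 2.1]{GS} for the space $H^1_0\cap L^\alpha$, in
which $C_0^\infty(\D)$ is dense. It is needed only for uniqueness. Both cases
go back to Pardoux~\cite{Par}.
\end{remark}

In the next lemma the norm of $F$ does not appear in the estimate. This is
what allows us to use it for every truncation level, and for differences.

\begin{lemma}[A priori estimate]\label{lem:est}
Assume A-\ref{A1} and A-\ref{A2}. Let $q\geq2$, let
$\Lambda=(\psi,h,\gamma)$ be data with $\|\Lambda\|_q<\infty$, and let
$v\in\VV$ satisfy
\[
dv=(Lv+F+h)\,dt+\sum_k(M^kv+\gamma^k)\,dW^k,\qquad v_0=\psi,
\]
where
\begin{equation}\label{eq:sign}
vF\leq K|v|\big(|v|+|\nabla v|\big)\quad\text{almost everywhere.}
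\end{equation}
Suppose that either {\upshape(a)} $F\in\LL^2$, or {\upshape(b)} $q=2$,
$F\in\LL^{\alpha'}$ and $v\in\LL^\alpha$. Then
\[
\mathcal E_q(v)\leq C\|\Lambda\|_q^q,\qquad C=C(d,q,K,\kappa,T).
\]
\end{lemma}

\begin{proof}
Throughout, $C$ depends only on $d,q,K,\kappa,T$. For $n\in\mathbb N$ define
a weight $w$ and a test function $\Phi$ by
\[
\Phi''(r)=w(r):=(|r|\wedge n)^{q-2},\qquad\Phi(0)=\Phi'(0)=0,
\]
with $w\equiv1$ if $q=2$. We have $\Phi'(r)=r\int_0^1w(sr)\,ds$ and
$\Phi(r)=r^2\int_0^1(1-s)w(sr)\,ds$. Since $s^{q-2}w(r)\leq w(sr)\leq w(r)$
for $s\in[0,1]$, and $w(r)\leq|r|^{q-2}$, it follows that
\begin{equation}\label{eq:Phi}
\Phi'(r)=\theta(r)\,r\,w(r)\ \text{ with }0\leq\theta\leq1,
\qquad r^2w(r)\leq q(q-1)\Phi(r)\leq|r|^q .
\end{equation}
Put $y:=|h|+|\gamma|$ and $\rho:=|v|+y$. Considering the cases $y\leq|v|$ and
$y>|v|$ separately, we get
\begin{equation}\label{eq:rho}
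w(v)\rho^2\leq4\big(w(v)v^2+y^q\big)\leq C\big(\Phi(v)+y^q\big).
\end{equation}

Apply \eqref{eq:ito} with $H:=F+h$ and $G:=Mv+\gamma$. By A-\ref{A1},
\eqref{eq:sign} and the first part of \eqref{eq:Phi},
\[
\Phi'(v)\big(b^i\partial_iv+cv+F+h\big)\leq Cw(v)\,\rho\,(|\nabla v|+\rho).
\]
As $|G-\sigma^i\partial_iv|\leq C\rho$, expanding the square and using
A-\ref{A2} gives
\[
\tfrac12|G|^2-a^{ij}\partial_iv\,\partial_jv
\leq-\kappa|\nabla v|^2+C\rho\,(|\nabla v|+\rho).
\]
Hence $I\leq-\frac\kappa2w(v)(|\nabla v|^2+\rho^2)+Cw(v)\rho^2$ by Young's
inequality. With
\[
X_t:=\int_\D\Phi(v_t)\,dx,\qquad
Y_t:=\int_\D w(v_t)\big(|\nabla v_t|^2+\rho_t^2\big)\,dx,
\]
we obtain from \eqref{eq:ito} and \eqref{eq:rho} that
\begin{equation}\label{eq:XY}
X_t+\frac\kappa2\int_0^tY_s\,ds
\leq X_0+C\int_0^t\big(X_s+|y_s|_{L^q}^q\big)\,ds+\mathscr M_t .
\end{equation}
Moreover, by the Cauchy--Schwarz inequality and \eqref{eq:Phi},
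\begin{equation}\label{eq:qv}
\frac{d}{dt}\langle\mathscr M\rangle_t
\leq\int_\D w(v_t)v_t^2\,dx\int_\D w(v_t)|G_t|^2\,dx\leq CX_tY_t .
\end{equation}

The process $X$ is continuous, $\E X_0\leq\|\Lambda\|_q^q$, and
$\E\int_0^TY_s\,ds<\infty$ because $w$ is bounded. For $R>0$ let
$\tau:=\inf\{t:X_t\geq R\}\wedge T$. Then
$X^*:=\sup_{t\leq\tau}X_t\leq R\vee X_0$ is integrable, and
$\mathscr M_{t\wedge\tau}$ is a martingale by \eqref{eq:qv}. Taking
expectations in \eqref{eq:XY} at time $t\wedge\tau$ and applying Gronwall's
lemma, we find
\[
\sup_{t\leq T}\E X_{t\wedge\tau}+\E\int_0^\tau Y_s\,ds\leq C\|\Lambda\|_q^q .
\]
This bound, \eqref{eq:XY}, \eqref{eq:qv} and Davis' inequality give
\[
\E X^*\leq C\|\Lambda\|_q^q+C\,\E\Big(X^*\int_0^\tau Y_s\,ds\Big)^{1/2}
\leq C\|\Lambda\|_q^q+\tfrac12\E X^* .
\]
Thus $\E X^*+\E\int_0^\tau Y_s\,ds\leq C\|\Lambda\|_q^q$. Let $R\to\infty$
and then $n\to\infty$. Since $w(r)\uparrow|r|^{q-2}$ and
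$q(q-1)\Phi(r)\uparrow|r|^q$, monotone convergence finishes the proof.
\end{proof}

From now on the assumptions of Theorem~\ref{thm:main} are in force.

\begin{lemma}[Uniqueness]\label{lem:unique}
Two solutions $u,\bar u$ of \eqref{eq:spde} with the same data are
indistinguishable.
\end{lemma}

\begin{proof}
Take $v:=u-\bar u$ and $F:=f(u,\nabla u)-f(\bar u,\nabla\bar u)$. Then
$F\in\LL^{\alpha'}$ by the growth bound, and \eqref{eq:sign} holds by
\eqref{eq:mono}. Lemma~\ref{lem:est}(b) with $\Lambda=0$ gives
$\mathcal E_2(v)=0$.
\end{proof}

\begin{lemma}[Solvability for nearby data]\label{lem:dense}
For every $\varepsilon>0$ there are data $\tilde\Theta$ with
$\|\tilde\Theta-\Theta\|_p\leq\varepsilon$ for which \eqref{eq:spde} has a
solution $\tilde u$ with $\mathcal E_q(\tilde u)<\infty$ for all $q\geq2$.
In particular, $f(\tilde u,\nabla\tilde u)\in\LL^2$.
\end{lemma}

\begin{proof}
Setting each of $\phi,f^0,g$ to zero where its norm is large, we obtain
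bounded data $\Lambda=(\psi,h,\gamma)$ with
$\|\Lambda-\Theta\|_p\leq\varepsilon/2$. For $m\in\mathbb N$ let
\[
f^m:=(-m)\vee(f\wedge m).
\]
The map $s\mapsto(-m)\vee(s\wedge m)$ is non-decreasing, $1$-Lipschitz and
fixes $0$. Hence $f^m$ satisfies A-\ref{A3} and \eqref{eq:mono} with the same
$K$, and $f^m(0,0)=0$. By Remark~\ref{rem:KR} there is $u^m\in\VV$ satisfying
\eqref{eq:weak} with $f^m$ in place of $f$ and with data $\Lambda$.

The bounded function $F:=f^m(u^m,\nabla u^m)$ satisfies \eqref{eq:sign} with
$v=u^m$, by \eqref{eq:mono} for $f^m$ with $(r',z')=(0,0)$. So
Lemma~\ref{lem:est}(a) gives $\sup_m\mathcal E_q(u^m)<\infty$ for every
$q\geq2$. Taking $q=2p(\alpha-1)$ and using the growth bound, we see that
$f(u^m,\nabla u^m)$ is bounded in $\LL^{2p}$ uniformly in $m$. Since
$|f^m-f|\leq f^2/m$, the truncation error $e^m:=(f^m-f)(u^m,\nabla u^m)$
satisfies
\[
\|e^m\|_p\leq\frac1m\,\|f(u^m,\nabla u^m)\|_{2p}^2\longrightarrow0
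\qquad\text{as }m\to\infty .
\]
But $u^m$ is a solution of \eqref{eq:spde}, with the original $f$, for the
data $(\psi,h+e^m,\gamma)$. It remains to choose $m$ with
$\|e^m\|_p\leq\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness is Lemma~\ref{lem:unique}. For $j\in\mathbb N$ let $\Theta^j$ and
$u^j$ be given by Lemma~\ref{lem:dense} with $\varepsilon=1/j$, and put
$F^j:=f(u^j,\nabla u^j)\in\LL^2$. By \eqref{eq:mono} and $f(0,0)=0$,
condition \eqref{eq:sign} holds for $(v,F)=(u^j,F^j)$ and for
$(v,F)=(u^i-u^j,F^i-F^j)$. Therefore Lemma~\ref{lem:est}(a) gives
\begin{equation}\label{eq:two}
\mathcal E_p(u^j)\leq C\|\Theta^j\|_p^p,\qquad
\mathcal E_q(u^i-u^j)\leq C\|\Theta^i-\Theta^j\|_q^q
\quad\text{for }q\in\{2,p\}.
\end{equation}
The second bound tends to zero as $i,j\to\infty$. By completeness there is
$u\in\VV$ such that
\begin{equation}\label{eq:conv}
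\E\sup_{t\leq T}|u^j_t-u_t|_{L^p}^p\to0
\qquad\text{and}\qquad u^j\to u\ \text{ in }\HH .
\end{equation}
As $p\geq\alpha$, also $u^j\to u$ in $\LL^\alpha$. After passing to a
subsequence, $(u^j,\nabla u^j)\to(u,\nabla u)$ almost everywhere.

By continuity of $f$ we have $F^j\to f(u,\nabla u)$ almost everywhere. By the
growth bound, $(F^j)$ is bounded in $\LL^{\alpha'}$ with $\alpha'>1$, so
Vitali's theorem gives $F^j\to f(u,\nabla u)$ in $\LL^1$. The remaining terms
of \eqref{eq:weak} are linear in the solution and the data. By
\eqref{eq:conv}, A-\ref{A1} and Doob's inequality they converge in
probability, uniformly in $t$, for each $\xi$. Letting $\xi$ range over a
countable subset of $C_0^\infty(\D)$ which is dense in the $C^1$-norm, we
conclude that $u$ is a solution with data $\Theta$.

Finally, let $j\to\infty$ in the first bound of \eqref{eq:two}. Using
\eqref{eq:conv} for the supremum and Fatou's lemma for the gradient term, we
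get $\mathcal E_p(u)\leq C\|\Theta\|_p^p$, which is \eqref{eq:main}.
\end{proof}

\section{Continuity in time \& in the data}\label{sec:cont}

Since the approximations converge strongly, the proof gives somewhat more
than Theorem~\ref{thm:main}.

\begin{corollary}
Assume A-\ref{A1} to A-\ref{A3}, and let $u$ and $\bar u$ be the solutions of
\eqref{eq:spde} with data $\Theta$ and $\bar\Theta$ satisfying A-\ref{A4}.
Then $u\in C([0,T];L^p(\D))$ almost surely, and
\[
\mathcal E_p(u-\bar u)\leq C\|\Theta-\bar\Theta\|_p^p,
\qquad C=C(d,p,K,\kappa,T).
\]
\end{corollary}

\begin{proof}
Let $u^j$ and $\bar u^j$ be the approximations from the proof of
Theorem~\ref{thm:main}, with data $\Theta^j$ and $\bar\Theta^j$. Almost every
path of $u^j$ is continuous in $L^2$ and bounded in $L^{p+1}$, hence
continuous in $L^p$ by H\"older's inequality. By \eqref{eq:conv} the same is
true of $u$. As in \eqref{eq:two}, Lemma~\ref{lem:est}(a) gives
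$\mathcal E_p(u^j-\bar u^j)\leq C\|\Theta^j-\bar\Theta^j\|_p^p$, and we let
$j\to\infty$ along a subsequence as before.
\end{proof}

\end{document}
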